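\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\renewcommand\P{{\mathbb P}}
\newcommand\bL{{\mathbb L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\ff{{\mathfrak f}}
\newcommand\kk{{\mathfrak k}}
\newcommand\pp{{\mathfrak p}}
\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\vv{{\vec{\mathsf v}}}
\newcommand\MTM{{\mathsf{MTM}}}
\newcommand\Li{{\mathrm{Li}}}
\newcommand\Fr{{\mathrm{Fr}}}
\newcommand\eop{\epsilon^{\mathrm{op}}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\per{per}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
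\newtheorem{bigtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The motivic Galois action on the Tate curve]{Path torsors and the
motivic Galois action on the Tate curve minus $\bmu_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hopper showed that the unipotent fundamental group of the first order Tate
curve, punctured at the $N$th roots of unity, is a mixed Tate motive over
$\Z[\bmu_N,1/N]$, and that the generators of the motivic Lie algebra act on it,
to leading order, by derivations from the KZB connection. We give a short
proof. The curve is obtained from $\P^1-\{0,\bmu_N,\infty\}$ by joining two
punctures, and the Galois action on the one new loop can be written in closed
form. Both theorems are derived from this formula. We also obtain the leading
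term exactly, not only modulo depth two, and its coefficients for every $N$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $N\ge1$. Write $\bmu_N$ for the group of $N$th roots of unity and
$\MTM_N$ for the category of mixed Tate motives over $\cO_N=\Z[\bmu_N,1/N]$. The
graded Lie algebra $\kk_N$ of this category acts on the unipotent fundamental
group of $U=\P^1-\{0,\bmu_N,\infty\}$ \cite{DG}. Hopper \cite{hopper} extended
the action to the first order Tate curve $E_{\partial/\partial q}$ punctured at
$\bmu_N$ and found its leading terms. The case $N=1$ is due to Hain and
Matsumoto \cite[Prop.~29.4]{HM} and goes back, in $\ell$-adic form, to Nakamura
\cite{nakamura}. Here we derive Hopper's results from a single formula.

\subsection{Mixed Tate motives}

Consider the completed Lie algebra
$$
\pp=\bL(X,Y,t_\zeta\mid\zeta\in\bmu_N)^\wedge\big/
\big([X,Y]=\textstyle\sum_\zeta t_\zeta\big).
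$$

\begin{bigtheorem}[{\cite[Thm.~1]{hopper}}]
\label{thm:obj}
The limit mixed Hodge structure on the Lie algebra of the unipotent fundamental
group of $E_{\partial/\partial q}-\bmu_N$, based at $\partial/\partial w$ at
$w=1$, is the Hodge realization of a Lie algebra in pro-$\MTM_N$ with de~Rham
realization $\pp$. The inclusion of $U$ induces a morphism of motives. The
periods are $\Q[(2\pi i)^{\pm1}]$-linear combinations of $N$-cyclotomic multiple
zeta values.
\end{bigtheorem}

Let $\phi:\kk_N\to\Der\pp$ be the resulting action. The fundamental group is
generated by that of $U$ and one more loop, which runs from $1$ to $0$, crosses
the node, and returns from $\infty$. Its de~Rham counterpart is $e^{-X}$. If
$\sigma\in\kk_N$ sends the canonical de~Rham path from $1$ to $s$ to $a_s$, the
Leibniz rule suggests
\begin{equation}
\label{eqn:main}
\phi(\sigma)(e^{-X})=a_0\,e^{-X}-e^{-X}a_\infty .
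\end{equation}
We take this as the definition of $\phi$. Since $a_\infty$ and $a_0$ agree in
depth one, $\phi(\sigma)$ is then the inner derivation $\ad a_0$ modulo depth
two.

\subsection{The depth filtration on $\kk_N$}

The depth filtration $D^\bullet$ of $\pp$ counts the letters $t_\zeta$. The
weight filtration $W_\bullet$ gives $X$ and $Y$ weight $-1$ and $t_\zeta$ weight
$-2$. The \emph{head} of a derivation is its first nonzero term for $W_\bullet$.
The derivations $\eop_{m+1,\eta}$, recalled in \S\ref{sec:der}, have weight
$-m-1$ and act on $\pp/D^2$ as
$\ad\big(\ad_Y^{m-1}(t_\eta+(-1)^{m+1}t_{\bar\eta})\big)$.

For $m\ge2$ and $\zeta\in\bmu_N$ primitive, define rational numbers
$c^\zeta_\eta$ by the following identity in the vector space with basis
$\{\eta\}$, $\eta\in\bmu_N$:
\begin{equation}
\label{eqn:c}
\sum_{\eta\in\bmu_N}c^\zeta_\eta\,\{\eta\}
=\sum_{d\mid N}d^{m-1}
\prod_{\substack{\ell\mid N\text{ prime}\\ \ell\,\nmid\,N/d}}
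\big(1-\ell^{m-1}\Fr_\ell\big)^{-1}\{\zeta^d\}.
\end{equation}
Here $\Fr_\ell\{\eta\}=\{\eta^\ell\}$ permutes the roots of order $N/d$, so the
inverses exist. Note that $c_\zeta^\zeta=1$, and that $c^\zeta_\eta=0$ for every
other primitive $\eta$.

\begin{bigtheorem}
\label{thm:head}
The action of $\kk_N$ on $\pp/D^2$ factors through the abelianization and
induces a faithful action of $\Gr^1_D\kk_N$. In each degree $m\ge2$, this
quotient is the abelianization. It has canonical generators $\sigma_{m,\zeta}$,
indexed by the primitive $\zeta\in\bmu_N$, subject only to the relations
$\sigma_{m,\bar\zeta}=(-1)^{m+1}\sigma_{m,\zeta}$. Every homogeneous lift of
$\sigma_{m,\zeta}$ to $\kk_N$ satisfies
$$
\phi(\sigma_{m,\zeta})\equiv\eop_{m+1,\zeta}
+\sum_{\eta\text{ not primitive}}c^\zeta_\eta\,\eop_{m+1,\eta},
$$
both as derivations of $\pp/D^2$ and modulo $W_{-m-2}\Der\pp$. Unless
$\sigma_{m,\zeta}=0$, that is, unless $N\le2$ and $m$ is even, the right side
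is the head of $\phi(\sigma_{m,\zeta})$.
\end{bigtheorem}

This contains the main result of \cite{hopper} (Theorem~2, and its strong form
Theorem~11.6). There the head is found modulo $D^2$, and the constants are
computed when $N$ is a prime power or $6$.

\subsection{Hecke action on $K$-groups}

For $m\ge3$, let $\cE_{m,N}$ be the $\Q$-span of the Eisenstein series
$G_{m,\zeta}=\sum_{(k,l)\ne(0,0)}\zeta^k(k\tau+l)^{-m}$ with $\zeta\in\bmu_N$
primitive. The polylogarithm classes
$E_{m-1,\zeta}\in K_{2m-3}(\cO_N)\otimes\Q$ are defined in \S\ref{sec:rep}. We
also recover the identification behind \cite[Thm.~3]{hopper}.

\begin{bigtheorem}
\label{thm:hecke}
The map $G_{m,\zeta}\mapsto E_{m-1,\zeta}$ is an isomorphism from $\cE_{m,N}$ to
$K_{2m-3}(\cO_N)\otimes\Q$. Dually, it identifies the degree $m-1$ part of
$H_1(\kk_N)$ with $\cE_{m,N}^\vee$. Through it the Hecke operators $T_\ell$,
$\ell\nmid N$, act on the $K$-group, by
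$T_\ell E_{m-1,\zeta}=\ell^{m-1}E_{m-1,\zeta}+E_{m-1,\zeta^\ell}$.
\end{bigtheorem}

\subsection{Outline}

Sections 2 and 3 fix notation and review genus zero. Section 4 computes the
limit mixed Hodge structure (MHS) directly, in place of the appeal in
\cite{hopper} to the theory of the level $N$ KZB connection \cite{hopper:kzb}.
Theorem~\ref{thm:obj} is proved in Section 5. In Section 6 we read off the
leading term of $\phi$ from \eqref{eqn:main}. Sections 7 and 8 identify the
generators and prove Theorems~\ref{thm:head} and~\ref{thm:hecke}.

The substantial results we quote are the constructions of Deligne and
Goncharov, Borel's ranks of $K$-groups, and Hain's MHS on fundamental groups. No
result of \cite{hopper} or \cite{hopper:kzb} is used. We do not need the KZB
connection in the modular direction, the elliptic or cyclotomic polylogarithm
variations, the lowest weight argument on special derivations, or the theorem
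that polylogarithms span the $K$-groups.

Several of the ideas are borrowed. Gluing the Galois action on the Tate curve
from genus zero is Nakamura's method \cite{nakamura}; Ichikawa \cite{ichikawa}
uses such gluing for maximally degenerate curves. In level one, explicit lifts
from genus zero to genus one were given by Enriquez \cite{enriquez}; see also
\cite[\S3]{brown}. The form in Section 4 is the restriction to a fiber of the
KZB form of \cite{CEE,LR,CG}. Its smooth trivialization is as in \cite{BL}, and
its limit was found by Hain \cite{hain:kzb} for $N=1$ and by Hopper in general.
Recognizing a motive as a subquotient of a known one is a device of \cite{DG},
whose \S6 also describes the depth one action in genus zero.
Lemma~\ref{lem:dist} is a standard manipulation of distributions
(cf.~\cite{kubert}).

\section{Notation and conventions}

Ideals, spans and enveloping algebras are understood to be closed or complete.
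The adjoint action of an element or power series $x$ on $y$ is written
$x\cdot y$. Paths are composed from left to right, and
$T_\Omega(\gamma)=1+\int_\gamma\Omega+\int_\gamma\Omega\Omega+\cdots$ is
multiplicative in $\gamma$. At a tangential base point $\partial/\partial z$
where $\Omega$ has residue $e$, it is normalized by
$T_\Omega(\partial/\partial z\to z)=z^e(1+O(z))$. The letter $I$ denotes
augmentation ideals.

Put $S=\{0,\infty\}\cup\bmu_N$ and
$\ff=\bL(e_s\mid s\in S)^\wedge/(\sum_se_s=0)$, with each $e_s$ in degree $1$.
Let $B$ and $A$ be the enveloping algebras of $\ff$ and $\pp$. Then $A$ is the
noncommutative power series ring in $X$, $Y$ and the $t_\zeta$ with $\zeta\neq1$.
Besides its weight, a word has a \emph{degree}: $X$ has degree $0$, while $Y$ and
$t_\zeta$ have degree $1$. We let $F^{-n}$ be the part of degree $\le n$, and
$M_{-2n}$ the part of degree $\ge n$. For $\zeta\in\bmu_N$, the automorphisms
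$\zeta_*$ of $\ff$ and $\pp$ send $e_s$ to $e_{\zeta s}$ and $t_\eta$ to
$t_{\zeta\eta}$, and fix $X$ and $Y$.

The \emph{Hain map} is the graded homomorphism $\ff\to\pp$ given by
$$
e_0\mapsto\frac{X}{e^X-1}\cdot Y,\qquad e_\zeta\mapsto t_\zeta .
$$
We use the same symbol for an element of $B$ and its image in $A$. Set
$g=e^{-X}$. We may replace the generator $Y$ by $e_0$, and the relation of $\pp$
then reads $(e^X-1)\cdot e_0=\sum t_\zeta$. Thus $A$ is generated by $B$ and
$g$ with the single relation
\begin{equation}
\label{eqn:rel}
e_0\,g+g\,e_\infty=0 .
\end{equation}
Every derivation $\delta$ of $A$ satisfies
\begin{equation}
\label{eqn:dexp}
\delta(g)g^{-1}=\frac{e^{-X}-1}{X}\cdot\delta(X).
\end{equation}

Let $D^1\ff$ and $D^1\pp$ be the ideals generated by the $e_\zeta$ and by the
$t_\zeta$, and put $D^{d+1}=[D^1,D^d]$. The elements $e_0^n\cdot e_\zeta$ form a
basis of $D^1\ff/D^2$. Also
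\begin{equation}
\label{eqn:pol}
\pp/D^2=\Q X\oplus\Q Y\oplus\bigoplus_{\zeta}\Q[[X,Y]]\cdot t_\zeta ,
\end{equation}
since the right side spans, and is itself a Lie algebra with
$[X,Y]=\sum t_\zeta$ and abelian last summand. Finally, $D^d\kk_N$ consists of
the elements that raise depth in $\ff$ by at least $d$, for the action recalled
next.

\section{Review of mixed Tate motives}

\subsection{Extensions}

We use the following from \cite[\S\S1--2]{DG}. The Lie algebra
$\kk_N=\bigoplus_{m\ge1}\kk_{N,m}$ is graded, and the canonical de~Rham fiber
functor $\omega$ identifies $\MTM_N$ with its finite dimensional graded modules.
Each embedding of $\Q(\bmu_N)$ in $\C$ gives a Betti realization. This is a
rational structure on $\omega(V)\otimes\C$, natural in $V$ and compatible with
tensor products, which forms a MHS with the filtrations $F$ and $M$ defined by
the degree. We index embeddings by $j\in(\Z/N)^\times$, where
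$\zeta\mapsto\zeta^j$, and take $j=1$ unless we say otherwise.

The dual of $H_1(\kk_N)_m$ is
$\Ext^1(\Q,\Q(m))=K_{2m-1}(\cO_N)\otimes\Q$. A linear form $E$ corresponds to the
module $\Q v_0\oplus\Q v_m$ with $\sigma v_0=E(\sigma)v_m$. Its Betti realization
is spanned by $(2\pi i)^mv_m$ and $v_0+\per_j(E)v_m$, which defines a $\Q$-linear
map
$$
\per_j:\Ext^1(\Q,\Q(m))\to\C/(2\pi i)^m\Q .
$$
For $m=1$ this is, up to sign, the logarithm on $\cO_N^\times\otimes\Q$, and so
it is injective. For $m\ge2$, Borel's theorem \cite{borel} says that
$\Ext^1(\Q,\Q(m))$ has dimension
$$
\nu_m=\#\{\text{Dirichlet characters $\chi$ mod $N$ with }\chi(-1)=(-1)^{m+1}\}.
$$

\subsection{The motivic path torsors of $U$}

Let $\vv_0$, $\vv_\zeta$, $\vv_\infty$ be the tangent vectors
$\partial/\partial w$ at $0$, $\zeta\,\partial/\partial w$ at $\zeta$, and
$\partial/\partial(w^{-1})$ at $\infty$. Write $T$ for the transport of
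$$
\Omega_0=e_0\frac{dw}{w}+\sum_\zeta e_\zeta\frac{dw}{w-\zeta}.
$$
By \cite[\S5]{DG}, for $r,s\in S$ there is a pro-object $P_{rs}$ of $\MTM_N$ with
$\omega(P_{rs})=B$, whose Betti realization is spanned by the $T(\gamma)$ for
paths $\gamma$ from $\vv_r$ to $\vv_s$. (For the embedding $j$, replace
$w-\zeta$ by $w-\zeta^j$.) The following are morphisms of motives: composition
of paths, the coproduct, the local monodromy $\Q(1)\to P_{ss}$ with image
$\Q e_s$, and the rotations $\zeta_*:P_{rs}\to P_{\zeta r,\zeta s}$.

For $\sigma\in\kk_{N,m}$, let $a_s\in B$ be the image under $\sigma$ of
$1\in\omega(P_{1s})$. We write $\sigma u$ for the action on $\omega(P_{11})$.

\begin{lemma}
\label{lem:genus0}
The element $\sigma$ acts on $\omega(P_{rs})$ by
$u\mapsto\sigma u-a_ru+ua_s$. Each $a_s$ has degree $m$ and lies in $D^1\ff$, and
$$
\sigma e_s=[a_s,e_s],\qquad a_\zeta=a_0-\zeta_*a_0,\qquad
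a_\infty\equiv a_0\bmod D^2\ff .
$$
\end{lemma}

\begin{proof}
Write $1_{rs}$ for $1\in\omega(P_{rs})$. It is group-like, so $a_s\in\ff$. From
$1_{1r}1_{r1}=1_{11}$ we get $\sigma1_{r1}=-a_r$, and the first claim follows by
applying $\sigma$ to $1_{r1}\,u\,1_{1s}$. The formula for $\sigma e_s$ says that
$\sigma$ kills $e_s\in\omega(P_{ss})$, and the formula for $a_\zeta$ says that
$\zeta_*1_{10}=1_{\zeta0}$.

If $m\ge2$, then $a_s\in D^1$ for reasons of degree. If $m=1$, the coefficient of
$e_0$ in $a_s$ is a class in $\Ext^1(\Q,\Q(1))$ with period
$\int_{\vv_1}^{\vv_s}dw/w\in2\pi i\Q$, so it is zero.

Finally, apply $\sigma-\ad a_0$ to $\sum e_s=0$. This gives
$$
[a_\infty-a_0,e_\infty]=-\sum_\zeta[a_\zeta-a_0,e_\zeta]\in D^2 .
$$
On $D^1\ff/D^2$ the operator $\ad e_\infty=-\ad e_0$ is injective, so
$a_\infty-a_0\in D^2$.
\end{proof}

\section{The limit MHS of the Tate curve}

Let $E_q'=(\C^\times/q^\Z)-\bmu_N$, with base point $b=1+\varepsilon$. For small
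positive $q$ and $\varepsilon$, the groups $\pi_1(E'_q,b)$ are all identified
with $\Pi=\pi_1(E_{\partial/\partial q}-\bmu_N,\vv_1)$, which is free of rank
$N+1$. Choose paths $p$ from $\vv_1$ to $\vv_0$ and $p'$ from $\vv_\infty$ to
$\vv_1$ in $U$. They join up to a loop $\beta=pp'$, and $\Pi$ is generated by
$\pi_1(U,\vv_1)$ and $\beta$. Let $\gamma_s$ be the small positive loop at
$\vv_s$, and put $\alpha=p\gamma_0p^{-1}$. The monodromy $e^L$ about $q=0$ fixes
$\pi_1(U,\vv_1)$ and sends $\beta$ to $\alpha\beta$. The monodromy $e^{L'}$ about
$\varepsilon=0$ is $\Ad(\gamma_1^{-1})$.

We recall Hain's MHS \cite{hain:bowdoin}. Linear forms on $\C\Pi/I^n$ are given
by homotopy invariant iterated integrals of $C^\infty$ forms with at most
logarithmic singularities at the punctures. Such an integral lies in $F^k$ if
each of its terms contains at least $k$ forms of type $(1,0)$. It lies in $W_l$
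if each term contains at most $l$ forms, the singular ones being counted twice.
The dual filtrations $F_{q,b}$ and $W$ of $\C\Pi/I^n$ are multiplicative and
induce the usual ones on $I/I^2=H_1(E_q')$.

These MHS form an admissible variation \cite{hain:dht2}. Put $q=e^{2\pi i\tau}$
and $\varepsilon=e^{2\pi i\tau'}$. The limit MHS at
$\partial/\partial q+\partial/\partial w$ has rational structure $\Q\Pi^\wedge$
and Hodge filtration $F=\lim e^{\tau L+\tau'L'}F_{q,b}$. Its weight filtration
$M$ is the unique filtration that $L+L'$ lowers by $2$ and that induces on each
$\Gr^W_l$ the monodromy filtration centered at $l$ \cite{SZ}.

\begin{prop}
\label{prop:limit}
There is an isomorphism of complete Hopf algebras
$\Theta:\C\Pi^\wedge\to A_\C$ with
$$
\Theta(\gamma)=T(\gamma)\quad\text{for }\gamma\in\pi_1(U,\vv_1),\qquad
\Theta(\beta)=T(p)\,g\,T(p').
$$
It carries the filtrations $F$, $W$ and $M$ of the limit MHS to those of $A_\C$.
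\end{prop}

\begin{proof}
We work modulo a fixed power of $I$. On $\C^\times$, consider
\begin{multline*}
\Omega_q=e_0\frac{dw}{w}
+\sum_\zeta\sum_{n\ge0}(e^{nX}\cdot t_\zeta)\,d\log(1-q^nw/\zeta)\\
+\sum_\zeta\sum_{n\ge1}(e^{-nX}\cdot t_\zeta)\,d\log(1-q^n\zeta/w).
\end{multline*}
The sums converge, since $e^{\pm nX}$ is polynomial in $n$, and at $q=0$ we
recover $\Omega_0$. Replacing $w$ by $qw$ shifts the sums by one step. Using
$d\log(1-\zeta/w)=d\log(1-w/\zeta)-dw/w$ and $(e^X-1)\cdot e_0=\sum t_\zeta$, we
find $\Omega_q(qw)=g\,\Omega_q(w)\,g^{-1}$. Let $T_q$ be the transport of
$\Omega_q$. If a loop $\gamma$ in $E_q'$ lifts to a path $\tilde\gamma$ from $b$
to $q^kb$, put $\Theta_{q,b}(\gamma)=T_q(\tilde\gamma)g^k$. This is a
homomorphism with group-like values.

\smallskip\noindent
\emph{Step 1: $\Theta_{q,b}$ is an isomorphism identifying $F_{q,b}$ and $W$ with
$F$ and $W$.} On $I/I^2$ it sends the loop about $\zeta$ to $2\pi i\,t_\zeta$,
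the loop $\alpha$ to $2\pi iY$ modulo the $t_\zeta$, and $\beta$ to $-X$ modulo
$Y$ and the $t_\zeta$. So it is bijective on $I/I^2$. Both algebras are free, so
it is an isomorphism.

Put $\rho=\log|w/b|/\log q$. The gauge transformation $e^{\rho X}$ shows that
$\Theta_{q,b}$ is the transport of
$$
e^{\rho X}\cdot\Omega_q-X\,d\rho ,
$$
which is a single-valued form on $E_q'$ with logarithmic singularities. In this
form, the coefficients of $X$ and $Y$ are smooth on $E_q$. All terms other than
$X\,d\rho$ have degree $1$ and type $(1,0)$. Hence the coefficient in
$\Theta_{q,b}$ of a word of degree $k$ and weight $-l$ is an iterated integral in
$F^k\cap W_l$. In other words, $\Theta_{q,b}$ maps each step of $F_{q,b}$ or $W$
into the corresponding step of $F$ or $W$. On $I/I^2$ these inclusions are
equalities, since on both sides $F^0$ has dimension $1$, $W_{-2}$ has dimension
$N-1$, and $F^{-1}=W_{-1}$ is everything. By multiplicativity they are equalities
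on each $I^n/I^{n+1}$, and therefore on the whole algebra.

\smallskip\noindent
\emph{Step 2: passage to the limit.} Define $\Theta_q$ like $\Theta_{q,b}$, but
with base point $\vv_1$. We have $T_q(\vv_1\to b)=\varepsilon^{t_1}h$, where
$h=1+O(\varepsilon)$ uniformly for small $q$, and
$\Theta_q(\gamma_1)=e^{2\pi i\,t_1}$. Thus
$$
\Theta_{q,b}\,e^{-\tau'L'}=\Ad(h^{-1})\,\Theta_q .
$$
Write $\approx$ for equality up to $O(q^{1/2}|\log q|^c)$ for some $c$. For
$\gamma\in\pi_1(U,\vv_1)$, we have $\Theta_q(\gamma)\approx T(\gamma)$ because
$\Omega_q$ is holomorphic at $q=0$. Next, let $p_q$ be the part of $p$ ending at
$q^{1/2}$, and $p'_q$ the part of $p'$ starting at $q^{-1/2}$. The loop $\beta$
lifts to $p_q$ followed by the translate $q\,p'_q$, so
$\Theta_q(\beta)=T_q(p_q)\,g\,T_q(p_q')$. On $q^{1/2}\le|w|\le q^{-1/2}$ we have
$\Omega_q-\Omega_0=O(q^{1/2})\,dw/w$, and our paths have length $O(|\log q|)$ for
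$|dw/w|$. Therefore
$$
\Theta_q(\beta)\approx T(p)\,q^{e_0/2}\,g\,q^{-e_\infty/2}\,T(p')
=T(p)\,q^{e_0}g\,T(p'),
$$
by \eqref{eqn:rel}. Since $e^{-\tau L}\beta=\alpha^{-\tau}\beta$ and
$\Theta_q(\alpha^{-\tau})\approx T(p)q^{-e_0}T(p)^{-1}$, the maps
$\Theta_{q,b}\,e^{-\tau L-\tau'L'}$ converge to a homomorphism $\Theta$ with the
stated values. It is bijective on $I/I^2$ as before, hence an isomorphism. By
Step 1 it identifies the filtrations $F$ and $W$.

\smallskip\noindent
\emph{Step 3: the filtration $M$.} Under $\Theta$, the derivation $L'$ becomes
$-2\pi i\ad t_1$, and $L$ becomes $2\pi iR$, where $R$ kills every $e_s$ and
$Rg=e_0g$. By \eqref{eqn:dexp}, $RX=\frac{X}{e^{-X}-1}\cdot e_0$. So $L+L'$
raises degree by one, and acts on $\Gr^WA$ as $-2\pi i\,Y\partial/\partial X$.
This operator is part of the action of $\mathfrak{sl}_2$ that is standard on
$X,Y$ and trivial on the $t_\zeta$. A word of weight $l$ and degree $k$ has
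$-2k=l+\deg_X-\deg_Y$. Hence the filtration $M$ of $A$ induces on $\Gr^W_l$ the
monodromy filtration centered at $l$, as required.
\end{proof}

\section{The motivic structure on $\pp$}

\begin{lemma}
\label{lem:phi}
For $\sigma\in\kk_{N,m}$ there is a derivation $\phi(\sigma)$ of $A$, of degree
$m$, that extends the action of $\sigma$ on $B$ and satisfies \eqref{eqn:main}.
It preserves $\pp$, and
\begin{equation}
\label{eqn:X}
\phi(\sigma)e_s=[a_s,e_s],\qquad
\phi(\sigma)X=[a_0,X]+\frac{X}{e^X-1}\cdot(a_\infty-a_0).
\end{equation}
\end{lemma}

\begin{proof}
The rules $e_s\mapsto[a_s,e_s]$ and $g\mapsto a_0g-ga_\infty$ send the relator
$\kappa=e_0g+ge_\infty$ of \eqref{eqn:rel} to $a_0\kappa-\kappa a_\infty$. So
they define a derivation of $A$. By \eqref{eqn:dexp},
$$
\frac{e^{-X}-1}{X}\cdot\phi(\sigma)X=a_0-e^{-X}\cdot a_\infty
=(1-e^{-X})\cdot a_0-e^{-X}\cdot(a_\infty-a_0),
$$
which gives \eqref{eqn:X}. The remaining claims follow from \eqref{eqn:X}.
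\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obj}]
Fix $n$, and truncate each $P_{rs}$ to degrees $<n$. Consider the motive
$V=P_{11}\oplus(P_{10}\otimes P_{\infty1})$ and the graded map
$$
\omega(V)\to A/I^n,\qquad(u,\,v\otimes v')\mapsto u+v\,g\,v' .
$$
By Lemma~\ref{lem:genus0}, $\sigma$ acts on $v$ as $\sigma v+va_0$ and on $v'$ as
$\sigma v'-a_\infty v'$. By \eqref{eqn:main}, the map therefore intertwines
$\sigma$ with $\phi(\sigma)$. So does its multiplicative extension
$$
\iota:\omega\Big(\bigoplus_{k<n}V^{\otimes k}\Big)\longrightarrow A/I^n .
$$
This is surjective, because $g-1$ and the $e_s$ generate $I$. Its kernel is a
graded $\kk_N$-submodule. Thus $A/I^n$, with the action $\phi$, is the de~Rham
realization of a quotient motive.

The Betti realization of this quotient is the image under $\iota$ of that of the
source. It is spanned by products of elements $T(\gamma)$ and
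$T(\gamma p)\,g\,T(p'\gamma')$, with $\gamma,\gamma'\in\pi_1(U,\vv_1)$. These
lie in $\Theta(\Pi)$. So it is a rational structure contained in
$\Theta(\Q\Pi/I^n)$, and hence equal to it. By Proposition~\ref{prop:limit}, the
Hodge realization is the limit MHS. (The same holds for each embedding $j$,
after relabeling the punctures.) Now pass to the limit over $n$ and to the
submodule $\pp$, which $\Theta$ matches with the Lie algebra of the unipotent
completion of $\Pi$. The bracket and the Hain map are graded and equivariant, so
they are morphisms of motives.

Every path in $U$ between our base points is a product of arcs about the
punctures and of images of $[0,1]^{\pm1}$ under the maps
$w\mapsto\zeta w^{\pm1}$. The transport of an arc is $e^{2\pi i\,c\,e_s}$ with
$c\in\Q$. The coefficients of $T([0,1])$ lie in the span of the $N$-cyclotomic
multiple zeta values, which is a ring \cite[\S5]{DG}. So the entries of $\Theta$
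have the stated form. The same is true of $\Theta^{-1}$, as $\Theta$ is triangular
for $M$, with each diagonal block a rational matrix times a power of $2\pi i$.
\end{proof}

\begin{remark}
The representation $\phi$ is the one called $\phi_{\mathrm{ell}}$ in
\cite{hopper}. Indeed, it is the only action by derivations that makes the Hain
map equivariant and is trivial on $\pp/D^1=\Q(0)\oplus\Q(1)$. If $\delta$ is the
difference of two such actions of $\sigma$, then $\delta$ kills every $e_s$. By
\eqref{eqn:rel}, $\delta(g)g^{-1}\in D^1\pp$ commutes with the free generator
$e_0$, so it is zero.
\end{remark}

\section{The Galois representation of $\kk_N$}
\label{sec:rep}

\subsection{The leading term}

Define linear forms $E_{m,\eta}$ on $\kk_{N,m}$, and an element $u(\sigma)$ of
$\pp$, by
$$
a_0\equiv\sum_\eta E_{m,\eta}(\sigma)\,e_0^{m-1}\cdot e_\eta\bmod D^2\ff,\qquad
u(\sigma)=\sum_\eta E_{m,\eta}(\sigma)\,Y^{m-1}\cdot t_\eta .
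$$

\begin{prop}
\label{prop:lead}
Let $m\ge1$, $\sigma\in\kk_{N,m}$ and $u=u(\sigma)$.
\begin{enumerate}
\item $\phi(\sigma)$ acts on $\pp/D^2$ as $\ad u$. This action is zero exactly
when all $E_{m,\eta}(\sigma)$ vanish, and exactly when $\sigma\in D^2\kk_N$. It
is zero for $\sigma\in[\kk_N,\kk_N]$.
\item $\phi(\sigma)\in W_{-m-1}\Der\pp$, and its component of weight $-m-1$ sends
$Y$ to $[u,Y]$ and $t_\zeta$ to $[u-\zeta_*u,t_\zeta]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eqn:X} and Lemma~\ref{lem:genus0}, $\phi(\sigma)-\ad a_0$ sends the
generators $X$, $e_0$, $t_\zeta$ into $D^2$. Also $a_0\equiv u\bmod D^2\pp$,
because $e_0\equiv Y\bmod D^1\pp$. By \eqref{eqn:pol}, $[u,Y]\in D^2$ only if all
$E_{m,\eta}(\sigma)$ vanish, that is, only if $a_0\in D^2\ff$. As
$\sigma e_0=[a_0,e_0]$ and $\sigma e_\zeta=[a_0-\zeta_*a_0,e_\zeta]$, this last
condition is equivalent to $\sigma\in D^2\kk_N$. Commutators act trivially
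because $D^1\pp/D^2$ is abelian.

(2) The Hain map sends the degree $m$ part of $D^d\ff$ into $W_{-m-d}$. So,
modulo $W_{-m-2}$, Lemma~\ref{lem:genus0} gives $a_0\equiv a_\infty\equiv u$ and
$a_\zeta\equiv u-\zeta_*u$, and $u$ has weight $-m-1$. Substitute these in
\eqref{eqn:X}, and use $Y=\frac{e^X-1}{X}\cdot e_0$.
\end{proof}

In particular, each $E_{m,\eta}$ vanishes on commutators, and so is a class in
$\Ext^1(\Q,\Q(m))$.

\subsection{The derivations $\eop_{m+1,\eta}$}
\label{sec:der}

For $m\ge2$, put $u_\eta=Y^{m-1}\cdot(t_\eta+(-1)^{m+1}t_{\bar\eta})$. The
derivation $\eop_{m+1,\eta}$ of \cite{hopper} is $\ad u_\eta+\delta$, where
$$
\delta Y=0,\qquad\delta t_\zeta=[t_\zeta,\zeta_*u_\eta],\qquad
\delta X=-\sum_\zeta\sum_{k+l=m-2}(-1)^k[Y^k\cdot t_\zeta,\,Y^l\cdot t_{\zeta\eta}].
$$
The sum for $[\delta X,Y]$ telescopes to $\sum\delta t_\zeta$, so $\delta$ is
well defined. It is zero on $\pp/D^2$.

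\begin{lemma}
\label{lem:eps}
If $m\ge2$ and $u(\sigma)=\sum c_\eta u_\eta$, then
$\phi(\sigma)\equiv\sum c_\eta\eop_{m+1,\eta}$ on $\pp/D^2$ and modulo
$W_{-m-2}\Der\pp$.
\end{lemma}

\begin{proof}
The first claim is Proposition~\ref{prop:lead}(1). By part (2), the weight $-m-1$
components of the two sides agree on $Y$ and on every $t_\zeta$. By the relation
$[X,Y]=\sum t_\zeta$, their difference sends $X$ to an element of weight $-m-2$
that commutes with $Y$. In a free Lie algebra such an element is zero.
\end{proof}

\section{The generators of $H_1(\kk_N)$}

Throughout this section $m\ge2$. It remains to find the linear relations among
the $E_{m,\eta}$.

\begin{lemma}
\label{lem:per}
We have $\per_j(E_{m,\eta})=\Li_m(\eta^j)$.
\end{lemma}

\begin{proof}
An element $\sigma$ acts on $\ff/D^2$ as $\ad a_0$, hence trivially on $D^1/D^2$.
Divide by all basis elements of $D^1/D^2$ other than $e_0^m\cdot e_\eta$. The
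quotient is the Tate twist $E_{m,\eta}(1)$, with $v_0=e_0$ and
$v_m=[e_0^{m-1}\cdot e_\eta,e_0]$. Let $p$ be a half turn about $1$ followed by
the segment from $1$ to $0$. Then $\log T(p)\in D^1$, and the Betti vector
$\log T(\alpha)=2\pi i\,T(p)e_0T(p)^{-1}$ maps to $2\pi i(v_0+zv_m)$, where $z$
is the coefficient of the word $e_0^{m-1}e_\eta$ in $T(p)$. Thus
$$
z=\int_1^0\frac{dw}{w}\cdots\frac{dw}{w}\,\frac{dw}{w-\eta^j}
=(-1)^{m+1}\Li_m(\eta^{-j}).
$$
This is congruent to $\Li_m(\eta^j)$ modulo $(2\pi i)^m\Q$, by the Fourier series
$\Li_m(e^{2\pi ix})+(-1)^m\Li_m(e^{-2\pi ix})=-(2\pi i)^mB_m(x)/m!$ of the
Bernoulli polynomial on $[0,1]$.
\end{proof}

Let $\cD$ be the space of functions $f:\bmu_N\to\Q$ such that
$$
f(\bar\eta)=(-1)^{m+1}f(\eta),\qquad
f(\eta)=d^{m-1}\sum_{\xi^d=\eta}f(\xi)\quad(d\mid N,\ \eta\in\bmu_{N/d}).
$$
Let $\cD_0$ be the space of functions on the primitive roots that satisfy the
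first condition. It has dimension $\nu_m$.

\begin{lemma}
\label{lem:dist}
Every $f\in\cD$ satisfies
$f(\eta)=\sum_{\zeta\text{ primitive}}f(\zeta)\,c^\zeta_\eta$. In particular,
restriction $\cD\to\cD_0$ is injective.
\end{lemma}

\begin{proof}
Let $N=dn$, and let $\eta$ have order $n$. A solution of $\xi^d=\eta$ is
imprimitive when it lies in $\bmu_{N/\ell}$ for a prime $\ell\mid N$, and this
forces $\ell\nmid n$. Let $r$ run over the squarefree divisors of $N$ prime to
$n$. The solutions in $\bmu_{N/r}$ are the solutions of $\xi^{d/r}=\eta^{1/r}$,
with $\eta^{1/r}$ taken in $\bmu_n$. By inclusion and exclusion, with $\mu$ the
M\"obius function,
$$
d^{m-1}\sum_{\substack{\zeta\text{ primitive}\\ \zeta^d=\eta}}f(\zeta)
=\sum_r\mu(r)\,r^{m-1}f(\eta^{1/r}).
$$
Multiply by $\{\eta\}$ and sum over the $\eta$ of order $n$. The left side
becomes $d^{m-1}\sum_\zeta f(\zeta)\{\zeta^d\}$, and the right side becomes
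$\prod_\ell(1-\ell^{m-1}\Fr_\ell)\sum_\eta f(\eta)\{\eta\}$. Invert the product
and compare with \eqref{eqn:c}.
\end{proof}

\begin{prop}
\label{prop:basis}
The map $\sigma\mapsto(\eta\mapsto E_{m,\eta}(\sigma))$ is an isomorphism from
$H_1(\kk_N)_m$ onto $\cD$, and restriction $\cD\to\cD_0$ is an isomorphism.
\end{prop}

\begin{proof}
Let $\Lambda$ be the image of the first map in the space of all functions on
$\bmu_N$. By Borel's theorem and Lemma~\ref{lem:dist}, both $\Lambda$ and $\cD$
have dimension at most $\nu_m$. So it suffices to find $\nu_m$ independent
functions in $\Lambda_\C\cap\cD_\C$.

The map $z\mapsto z+(-1)^{m+1}\bar z$ kills $(2\pi i)^m\Q$. Composing it with
$\per_j$ gives a linear map $\Ext^1(\Q,\Q(m))\to\C$, that is, an element of
$H_1(\kk_N)_m\otimes\C$. By Lemma~\ref{lem:per}, its image in $\Lambda_\C$ is
$$
f_j(\eta)=\Li_m(\eta^j)+(-1)^{m+1}\Li_m(\eta^{-j}).
$$
The power series for $\Li_m$ shows that $f_j\in\cD_\C$. For each character $\chi$
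with $\chi(-1)=(-1)^{m+1}$, form
$$
\frac12\sum_j\bar\chi(j)f_j(\eta)=\sum_j\sum_{n\ge1}\bar\chi(j)\,\frac{\eta^{jn}}{n^m}.
$$
Expand this in the characters $\eta\mapsto\eta^k$ of $\bmu_N$. For $k$ prime to
$N$, the coefficient is $\bar\chi(k)L(m,\chi)$. The Euler product gives
$L(m,\chi)\ne0$, so these $\nu_m$ functions are independent.
\end{proof}

For $\zeta$ primitive, define $\sigma_{m,\zeta}\in H_1(\kk_N)_m$ by
$$
E_{m,\xi}(\sigma_{m,\zeta})=\delta_{\xi,\zeta}+(-1)^{m+1}\delta_{\xi,\bar\zeta}
\qquad(\xi\text{ primitive}).
$$
For $N\ge3$, those with $\operatorname{Im}\zeta>0$ are dual to the extensions with
periods $\Li_m(\zeta)$, and so are the generators of \cite[\S10]{hopper}. For
$N\le2$ and $m$ odd, ours is twice the generator used there.

\begin{proof}[Proof of Theorem \ref{thm:head}]
The first sentence is Proposition~\ref{prop:lead}(1). By
Proposition~\ref{prop:basis}, the common kernel of the $E_{m,\eta}$ is the
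degree $m$ part of $[\kk_N,\kk_N]$, so
$\Gr^1_D\kk_{N,m}=H_1(\kk_N)_m\cong\cD_0$. This gives the generators and their
relations. As $c^{\bar\zeta}_\eta=c^\zeta_{\bar\eta}$, Lemma~\ref{lem:dist} gives
$$
E_{m,\eta}(\sigma_{m,\zeta})=c^\zeta_\eta+(-1)^{m+1}c^\zeta_{\bar\eta},
\qquad\text{that is,}\qquad
u(\sigma_{m,\zeta})=\sum_\eta c^\zeta_\eta\,u_\eta .
$$
The congruences now follow from Lemma~\ref{lem:eps}. If $\sigma_{m,\zeta}\ne0$,
the right side is nonzero on $\pp/D^2$, so it is the head.
\end{proof}

\begin{example}
For $N=\ell^n>1$, formula \eqref{eqn:c} gives the head
$$
\sum_{k=0}^{n-1}\ell^{k(m-1)}\eop_{m+1,\zeta^{\ell^k}}
+\frac{N^{m-1}}{1-\ell^{m-1}}\,\eop_{m+1,1}.
$$
For $N=6$, using $u_{\bar\eta}=(-1)^{m+1}u_\eta$, it gives
$$
\eop_{m+1,\zeta}+\frac{\eop_{m+1,\zeta^2}}{2^{1-m}+(-1)^m}
+\frac{\eop_{m+1,-1}}{3^{1-m}-1}
+\frac{6^{m-1}\,\eop_{m+1,1}}{(1-2^{m-1})(1-3^{m-1})}.
$$
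These are the cases computed in \cite[\S11]{hopper}.
\end{example}

\begin{remark}
As in \cite{hopper}, we list generators only in degrees $m\ge2$. The action in
degree $1$ is given by Proposition~\ref{prop:lead}. The integral in
Lemma~\ref{lem:per} shows that $E_{1,1}=0$, and that $E_{1,\eta}$ is, up to sign,
the Kummer class of $1-\eta$ for $\eta\neq1$. In this degree $\Gr^1_D\kk_N$ can
be smaller than the abelianization. For $N=21$, each $1-\eta$ has the same
valuation at the two primes above $7$, so these classes do not span
$\cO_N^\times\otimes\Q$.
\end{remark}

\section{Hecke action on $K_{2m-3}(\cO_N)\otimes\Q$}

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
For $n\ge1$, the coefficient of $q^n$ in $G_{m,\zeta}$ is
$$
\frac{(-2\pi i)^m}{(m-1)!}\sum_{kd=n}\big(\zeta^k+(-1)^m\zeta^{-k}\big)d^{m-1}.
$$
If $\sum b_\zeta G_{m,\zeta}=0$, induction on $k$ gives
$\sum(b_\zeta+(-1)^mb_{\bar\zeta})\zeta^k=0$ for all $k\ge1$, and so
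$b_\zeta+(-1)^mb_{\bar\zeta}=0$. Thus all relations follow from
$G_{m,\bar\zeta}=(-1)^mG_{m,\zeta}$. By Proposition~\ref{prop:basis}, the
$E_{m-1,\zeta}$ span $K_{2m-3}(\cO_N)\otimes\Q$ with exactly the same relations.
This gives the isomorphism.

The formula for $T_\ell$ is the usual lattice computation, as in
\cite[\S12]{hopper}. The operator is $\ell^{m-1}$ times the sum over the
$\ell+1$ sublattices of index $\ell$ in $\Z\tau+\Z$. A lattice vector lies in all
of them if it is divisible by $\ell$, and in exactly one otherwise. Hence
$T_\ell G_{m,\zeta}=\ell^{m-1}G_{m,\zeta}+G_{m,\zeta^\ell}$, which lies in
$\cE_{m,N}$ when $\ell\nmid N$.
\end{proof}

\end{document}
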